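\documentclass[nofootinbib,floatfix,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Convective dark matter ignition of type Ia supernovae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymmetric dark matter collapsing in a white dwarf was proposed as a trigger for type Ia supernovae. A later calculation found that the collapse only exhausts the central carbon and leaves a black hole that swallows the star. We show that the motionless fluid assumed there is unstable before any carbon burns, because the gravity of the dark core drives convection. In a mixing-length model that includes carbon depletion and convective cooling, we prove a sufficient condition for a self-sustaining flame. At present direct detection limits, the collapse ignites a $1.3\,M_\odot$ white dwarf for dark matter masses up to about 1.5 PeV if the core is crystalline, and about 18 PeV if it is liquid. Heavier dark matter may form a black hole first. We show that its Bondi growth cannot persist in a core magnetic field above about 10 G. If published results for magnetized accretion carry over to degenerate matter, a kilogauss field makes the hole ignite the star, which extends ignition to every dark matter mass that yields a growing black hole.
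\end{abstract}

\maketitle

Type Ia supernovae (SNIa) are thermonuclear explosions of carbon-oxygen white dwarfs (WDs), but what lights the carbon is still unknown. Bramante proposed that $1$--$100$ PeV asymmetric dark matter (DM) does so, by collecting in a WD, collapsing, and heating nuclei through scattering \cite{Bramante}. Later studies refined this mechanism and added ignition by black hole evaporation for DM heavier than about $10^{11}$ GeV \cite{AB,JNR}. These works compare the heating with the critical hot spot of Timmes and Woosley \cite{TW}, which consists of fresh fuel.

However, the collapse is slow compared with carbon burning. Steigerwald, Marra and Profumo followed the composition of the heated region and found that its carbon is gone before the critical temperature is reached, for every WD and DM model they examined \cite{SMP}. In their picture no supernova occurs, and a black hole that does not evaporate consumes the star by Bondi accretion, as is also assumed in recent limits \cite{ACB}. The review \cite{BR} suggested that convection might replenish the carbon, and Ref.~\cite{JNR} suggested that accretion might cause ignition. To our knowledge both questions have remained open.

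In this paper we find the exact threshold for convection around the DM core, and show that it is passed before burning begins. We then prove, within mixing-length theory, that the collapse launches a flame. The proof follows the carbon abundance and uses no hot-spot criterion. Its central point is that convection carries ash and nuclear heat together, so that matter cannot lose its carbon and stay cool. Finally we apply the same result to an accreting black hole. That last step depends on an extrapolation of published simulations, which we state explicitly.

Numbers refer to a WD with equal mass fractions of carbon and oxygen and central density $\rho_w=10^9~{\rm g/cm^3}$ (about $1.3\,M_\odot$). We set $\hbar=k_B=1$ and $T_9=T/10^9$ K.

{\bf 1. DM collapse.} Captured DM of particle mass $m_X$, thermalized at the WD temperature $T_w$, collapses when its total mass reaches \cite{Bramante,SMP}
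\begin{align}
M\simeq 8\times10^{19}~{\rm g}\left(\frac{m_X}{\rm PeV}\right)^{-3/2}\left(\frac{T_w}{10^7~{\rm K}}\right)^{3/2}.
\label{eq:M}
\end{align}
We write $M_{19}=M/10^{19}$ g, and measure the spin-independent DM-nucleon cross-section by
\begin{align}
\hat\sigma=\left(\frac{\sigma_{nX}}{10^{-44}~{\rm cm^2}}\right)\left(\frac{\rm PeV}{m_X}\right).
\end{align}
The LZ limit \cite{LZ}, extended linearly in $m_X$, is $\hat\sigma\lesssim3$. The limit used in \cite{Bramante} was $\hat\sigma\lesssim10^3$.

A slow DM particle feels the drag $-\gamma m_X{\bf v}$, with
\begin{align}
\gamma=\frac{4\sigma_{nX}}{3m_X}\sum_{i={\rm C,O}}\frac{\rho_iA_i^4\sqrt{8T/\pi m_i}}{(1+8m_iTr_i^2/3)^2}\simeq10^{-5}\,\hat\sigma~{\rm s^{-1}}.
\label{eq:gamma}
\end{align}
This is Epstein's law \cite{Epstein} for nuclei of mass $m_i$, mass number $A_i$ and density $\rho_i$. The denominator comes from averaging the form factor $e^{-p^2r_i^2/3}$ over momentum transfers with the drag weight $p^3e^{-p^2/8m_iT}dp$, where $r_i=2.35$ and $2.6$ fm. The numerical value holds within a factor of two for $0.4<T_9<4$.

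As in \cite{Bramante,AB,JNR,SMP}, we treat the DM as a uniform virialized sphere of radius $R$. Its energy is $-3GM^2/10R$ and its mean squared speed is $3GM/5R$. The power it gives to the WD, and the resulting contraction, are
\begin{align}
L=\frac{3\gamma GM^2}{5R},\qquad R\propto e^{-2\gamma t}.
\label{eq:L}
\end{align}

We need a few properties of the heated matter. The thermal enthalpy per gram of ions and degenerate electrons is
\begin{align}
h\simeq(1.2\,T_9+0.46\,T_9^2)\times10^{16}~{\rm erg/g}.
\label{eq:h}
\end{align}
The sound speed is $c_s\simeq8\times10^8$ cm/s. Heating at constant pressure lowers the density by the fraction $\delta\,h$, where $\delta\simeq0.45/c_s^2\simeq7\times10^{-19}$ g/erg and $0.45$ is the Gr\"uneisen parameter. The conductivity is $(3$--$8)\times10^{18}~{\rm erg/(cm\,s\,K)}$ for $T_9=1$--$4$ \cite{Potekhin}, so the thermal diffusivity is at most $D\simeq200~{\rm cm^2/s}$, the value we adopt. The viscosity is $\nu\lesssim1~{\rm cm^2/s}$ \cite{CY}.

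Let $Y$ be the fraction of the carbon that has burned. Complete burning to magnesium releases $q=2.8\times10^{17}$ erg per gram of mixture. This includes the capture of emitted protons and $\alpha$ particles, which the 3 MeV per reaction used in \cite{SMP} does not. Burning raises $Y$ at the rate $\omega=(1-Y)^2\lambda$. With the rate of \cite{CF88} and the screening factor of \cite{SMP},
\begin{align}
\lambda={}&1.78\times10^{34}~{\rm s^{-1}}\;T_a^{5/6}\,T_9^{-3/2}\nonumber\\
&\times\exp\left[-\frac{84.165}{T_a^{1/3}}-0.00212\,T_9^3+\frac{3.5}{T_9}\right],
\label{eq:rate}
\end{align}
where $T_a=T_9/(1+0.0396\,T_9)$. Let $t_1$ be the time at which the center reaches $T_9=0.6$. There $\lambda\simeq2\times10^{-7}~{\rm s^{-1}}$ and $\lambda\propto T^{26}$, so $Y<0.005$ before $t_1$ for $\hat\sigma\gtrsim0.1$.

{\bf 2. Onset of convection.} The heat melts the matter around the DM long before $t_1$. If this liquid stays at rest, then outside the core $h=A/r$ with $A=L/4\pi\rho_wD$, while gravity is $GM/r^2$. Hot fluid lies beneath cold fluid, and the Rayleigh number
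\begin{align}
{\rm Ra}=\frac{\delta\,GMA}{\nu D}
\end{align}
is the same at every radius.

For constant coefficients, a small divergence-free velocity ${\bf u}$ and enthalpy perturbation $\theta$ obey
\begin{align}
\partial_t{\bf u}&=-\nabla p+\delta\,GM\theta\,\hat{\bf r}/r^2+\nu\nabla^2{\bf u},\nonumber\\
\partial_t\theta&=Au_r/r^2+D\nabla^2\theta .
\end{align}
Both couplings vary as $r^{-2}$, so a rescaling of $\theta$ makes the system self-adjoint, and instability sets in through a stationary mode. For spherical harmonic degree $l$, taking two curls of the first equation gives
\begin{align}
\nu\nabla^4(ru_r)=\frac{l(l+1)\,\delta\,GM\theta}{r^3},\quad D\nabla^2\theta=-\frac{Au_r}{r^2}.
\end{align}
Flows with finite dissipation are superpositions of the Mellin modes $ru_r\propto r^{1/2+ik}$ with real $k$. Using $\nabla^2(r^aY_{lm})=(a-l)(a+l+1)r^{a-2}Y_{lm}$ three times, we find that such a mode is marginal at
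\begin{align}
{\rm Ra}=\frac{1}{l(l+1)}\prod_{j=0}^{2}\left[k^2+\left(l+j-\tfrac12\right)^2\right].
\label{eq:Ra}
\end{align}
The minimum is ${\rm Ra}_c=225/128$, at $l=1$ and $k=0$. This dipolar mode carries fluid straight through the core. The same algebra with $ru_r\propto r^0$ reproduces the values $(l-1)l(l+1)(l+2)$ found by Shtern and Hussain for conical flows \cite{SH}.

A melt spanning a few decades in radius admits wave packets with $k\lesssim1$, which are unstable for ${\rm Ra}\gtrsim15$. Every core for which we claim ignition has ${\rm Ra}>10^5$ at $t_1$, by condition (i) below. The static background of \cite{SMP} is therefore strongly unstable for these cores.

We describe the developed convection by mixing-length theory \cite{KW}, as is usual for carbon ignition \cite{WWK}. With mixing length $r$, an eddy has excess enthalpy $\Delta h=r|h'|/2=h/2$ and speed given by $u^2=\delta\,\Delta h\,GM/4r$. The eddy diffusivity $ur/2$ depends on radius only through $rh$, which is constant outside the core. Hence
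\begin{align}
D_t=\beta\sqrt{\delta\,GMR\,h_R},\qquad\beta=32^{-1/2},
\label{eq:Dt}
\end{align}
where $h_R$ is the enthalpy at $r=R$. Since the dipolar flow crosses the center, we use this value inside the core as well. Our model is then
\begin{align}
\partial_th&=(D_t+D)\nabla^2h+S/\rho_w+q\,\omega,\nonumber\\
\partial_tY&=D_t\nabla^2Y+\omega,
\label{eq:model}
\end{align}
where $S\ge0$ is a spherical heat source of power $L$ inside $R$. The edge of the convection zone is thousands of core radii away. It enters only through the ash it sends back, and we let $Y_a$ bound both the burned fraction there and the burned fraction at $t_1$.

{\bf 3. SNIa ignition.} Define $h_*=10^{17}$ erg/g and $F=9\times10^8~{\rm s^{-1}}$. Our main result allows any time dependence of $D_t$.

{\it Suppose that in Eq.~\eqref{eq:model}
\begin{enumerate}
\item[(i)] $5D\le D_t\le D_+$ while the source is on and afterwards;
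\item[(ii)] $Y_a\le0.05$;
\item[(iii)] during an interval with $\int D_t\,dt\ge3000R^2$, the source is steady and
\begin{align}
L\ge\tfrac65\,4\pi\rho_wD_+h_*R,\qquad R^2\ge2D_+/F.
\label{eq:crit}
\end{align}
\end{enumerate}
Then a flame spreads to arbitrarily large radius, even if the source is switched off after that interval.} The lower bound in (i) is needed only from $t_1$, and the upper bound only from the start of the interval in (iii). The proof has four steps.

First, ash is always hot. Let $K_\tau=(4\pi\tau)^{-3/2}e^{-r^2/4\tau}$. For a time $t'<t$ put $\tau=\int_{t'}^tD_t\,dt$ and $\tilde\tau=\int_{t'}^t(D_t+D)\,dt$. Duhamel's formula gives
\begin{align}
Y\le Y_a+\!\int_{t_1}^t\! K_\tau*\omega\,dt',\quad h\ge h_X+q\!\int_{t_1}^t\! K_{\tilde\tau}*\omega\,dt',
\end{align}
where $h_X=\rho_w^{-1}\int K_{\tilde\tau}*S\,dt'$ is the direct heating. By (i), $\tau\le\tilde\tau\le6\tau/5$, so $K_\tau\le(6/5)^{3/2}K_{\tilde\tau}$ at every point. (This comparison of kernels is known from reaction-diffusion theory \cite{MP}.) Therefore
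\begin{align}
h\ge h_X+q'\,{\rm Max}(Y-Y_a,0),
\label{eq:key}
\end{align}
with $q'=(5/6)^{3/2}q=2.13\times10^{17}$ erg/g. Equation \eqref{eq:key} holds for any reaction rate and however slowly the heating proceeds. It has no counterpart at $D_t=0$, where conduction removes the nuclear heat and leaves the ash behind. It also shows that ash cannot stop the convection: the heat that accompanies it lowers the density by $\delta\,q'\simeq15\%$ per unit $Y$, while the change of composition raises it by about $1\%$.

Second, we bound the burning rate from below. During the interval in (iii), $|dt'|\ge5\,|d\tilde\tau|/6D_+$. We also have $\int_0^\infty K_\tau d\tau=1/4\pi r$, and the part of this integral beyond $\tau=1000R^2$ is less than $0.02/4\pi R$. The potential of a spherical source inside $R$ is at least $L/4\pi R$ throughout that ball. So once $\int D_t\,dt$ reaches $1000R^2$, we have $h_X\ge0.98h_*$ for $r\le R$. Equations \eqref{eq:h} and \eqref{eq:rate} give
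\begin{center}
\begin{tabular}{ccccc}
\hline
$Y$ & $h$ & $T_9$ & $\lambda~[{\rm s^{-1}}]$ & $\omega~[{\rm s^{-1}}]$\\
\hline
0.05 & $0.98\,h_*$ & 3.49 & $1.2\times10^{9}$ & $1.1\times10^9$\\
0.60 & $0.55\,q'$ & 3.91 & $6.2\times10^{9}$ & $1.0\times10^9$\\
0.93 & $0.88\,q'$ & 5.21 & $2.6\times10^{11}$ & $1.3\times10^9$\\
\hline
\end{tabular}
\end{center}
At these temperatures $\ln\lambda$ is increasing and concave in $h$, and $\ln(1-Y)^2$ is concave in $Y$. Along a straight segment in the $(Y,h)$ plane, $\omega$ is thus smallest at an end. With Eq.~\eqref{eq:key} and (ii), this implies
\begin{align}
\omega\ge F&\quad\text{wherever } 0.6\le Y\le0.93,\label{eq:free}\\
\omega\ge F&\quad\text{wherever } Y\le0.93\text{ and } r\le R.\label{eq:forced}
\end{align}
Only Eq.~\eqref{eq:forced} needs the source.

Third, the source builds a ball of ash. Use $\tau=\int D_t\,dt$ as the time, and set $\mu=F/D_+$ and $b^2=1.86/\mu$, so that $b<R$. Let $V$ start from zero and solve $\partial_\tau V=\nabla^2V+\mu$ for $r<b$, and $\partial_\tau V=\nabla^2V$ for $r>b$. It increases toward
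\begin{align}
V_\infty=\begin{cases}0.93-0.31\,r^2/b^2,& r<b,\\ 0.62\,b/r,& r>b,\end{cases}
\end{align}
and $V_\infty-V\le0.62\,b/\sqrt{\pi\tau}$. Wherever $Y<V$ we have $Y<0.93$, so Eq.~\eqref{eq:forced} and the maximum principle give $Y\ge V$. After a further $\tau=1300R^2$,
\begin{align}
Y\ge W\equiv{\rm Max}(V_\infty-0.01,\,0).
\end{align}

Fourth, this ball spreads unaided, by the argument of Aronson and Weinberger \cite{AW}. Choose a smooth function $0\le f\le\mu$ that equals $\mu$ on $[0.61,0.92]$ and vanishes outside $[0.6,0.93]$. By Eq.~\eqref{eq:free}, $Y$ is a supersolution of $\partial_\tau U=\nabla^2U+f(U)$. The function $W$ is a stationary subsolution of compact support, because $0.61\le W\le0.92$ for $r<b$. The solution $U\le Y$ that starts from $W$ therefore increases to a positive steady state $U_\infty\ge W$. Now translate $W$ continuously in any direction. If it ever touched $U_\infty$, the strong maximum principle would make the two equal throughout the support of $W$, which is impossible at its edge. Hence $U_\infty\ge{\rm Max}\,W=0.92$ everywhere. In every bounded region more than $90\%$ of the carbon eventually burns, which completes the proof.

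In applications we take $D_+$ from Eq.~\eqref{eq:Dt} with $h_R=h_*+q$, which allows for the buoyancy of fully burned matter. A flame that has grown to a larger radius $r$ raises $D_t$ in proportion to $r^{1/2}$. The ratio $r^2/D_t$ then grows as $r^{3/2}$, so the size condition only becomes easier to meet.

{\bf 4. Fuel supply.} Below $T_m\simeq2.6\times10^7$ K the WD core is a crystal, and convection is confined to a molten pool. Condition (ii) requires that this pool not run out of carbon. For $T_w=10^7$ K the solid has diffusivity $D_s\simeq25~{\rm cm^2/s}$ \cite{Potekhin}. It takes $h_s\simeq2\times10^{14}$ erg/g to warm it to $T_m$, and at most $h_m\simeq4\times10^{14}$ erg/g to warm and melt it.

A growing pool of present radius $a$ loses no more heat than a sphere of that radius held at $T_m$ in a cold solid. Using the known flux from such a sphere \cite{CJ}, the heat released inside the pool during a time $\Delta t$ obeys
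\begin{align}
E\le\frac{4\pi}{3}\rho_wa^3\left[h_m+3h_s\left(z^2+\frac{2z}{\sqrt\pi}\right)\right],
\label{eq:pool}
\end{align}
where $z=\sqrt{D_s\Delta t}/a$. The nuclear energy is part of $E$, so the mean burned fraction made in that time is at most the bracket divided by $q$. For $z\le4$ this is $0.045$. Since $Y$ falls outward, its value at the wall is no larger than the mean.

We find below that ignition occurs by $t_1+1/\gamma$. Thus (ii) holds if at $t_1$ the pool is larger than $a_0=\sqrt{D_s/\gamma}/4\simeq400\,\hat\sigma^{-1/2}$ cm. Now apply Eq.~\eqref{eq:pool} to the time $1/4\gamma$ before $t_1$, during which the DM releases $0.2L(t_1)/\gamma$. A pool of radius $a_0$ can dispose of only $1.1\times10^{33}\,\hat\sigma^{-3/2}$ erg. It is therefore enough that
\begin{align}
L(t_1)\ge5.5\times10^{28}\,\hat\sigma^{-1/2}~{\rm erg/s}.
\label{eq:Lpool}
\end{align}

In a chemically uniform liquid core, only the weak thermal stratification confines the convection. Mixing out to radius $a$ costs about $\delta\,c_pT_wG\rho_wa^2$ per gram, where $c_p$ is the specific heat. This is $10^7$ erg/g or less at $a=100$ m, far below $h_s$, so (ii) imposes no further restriction.

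{\bf 5. Ignition thresholds.} Balancing Eq.~\eqref{eq:L} against the transport $4\pi\rho_w(D_t+D)h_RR$ at $t_1$, when $h_R=6\times10^{15}$ erg/g, gives
\begin{align}
R(t_1)&\simeq0.02\,\hat\sigma^{2/5}M_{19}^{3/5}~{\rm cm},\nonumber\\
D_t(t_1)&\simeq1.3\times10^3\,\hat\sigma^{1/5}M_{19}^{4/5}~{\rm cm^2/s},\nonumber\\
L(t_1)&\simeq2\times10^{27}\,\hat\sigma^{3/5}M_{19}^{7/5}~{\rm erg/s}.
\end{align}
The diffusivity increases afterwards. The first inequality in Eq.~\eqref{eq:crit} is met a time $1/\gamma$ later, when
\begin{align}
R&\simeq2.6\times10^{-3}\,\hat\sigma^{2/5}M_{19}^{3/5}~{\rm cm},\nonumber\\
R^2/D_+&\simeq1.8\times10^{-9}\,\hat\sigma^{3/5}M_{19}^{2/5}~{\rm s}.
\end{align}

These values justify Eq.~\eqref{eq:L} and the steady source in (iii). The interval in (iii) is far shorter than $1/\gamma$. The DM moves at about $10^7$ cm/s, more slowly than the ions, and is not yet degenerate \cite{Bramante}. For $m_X\ge1$ PeV and $\hat\sigma\le10^3$, its kinetic temperature exceeds the ion temperature more than tenfold, so the reverse heat flow noted in \cite{SMP} is small.

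Conditions (i), (iii) and, for a crystal, (ii) now read
\begin{align}
M_{19}\gtrsim0.7\,\hat\sigma^{-1/4},\qquad1.7\,\hat\sigma^{-3/2},\qquad11\,\hat\sigma^{-11/14}.
\label{eq:Mmin}
\end{align}
The three coefficients scale as $\beta^{-1}$, $\beta^{4}$ and $\beta^{-2/7}$, and carry the corresponding mixing-length uncertainty. By Eq.~\eqref{eq:M}, the collapse ignites a liquid core if
\begin{align}
\frac{m_X}{\rm PeV}\lesssim\frac{T_w}{10^7~{\rm K}}\,{\rm Min}\left(4.9\,\hat\sigma^{1/6},\ 2.8\,\hat\sigma\right).
\label{eq:window}
\end{align}
A crystalline core at $10^7$ K ignites if also $m_X/{\rm PeV}\lesssim0.8\,\hat\sigma^{11/21}$.

At $\hat\sigma=3$ the reach is about 1.5 PeV in the crystal, and 18 PeV in a liquid core at $3\times10^7$ K. At $\hat\sigma=10^3$ it is 16 and 47 PeV. A heavy WD captures about $36\,\hat\sigma$ g/s per ${\rm GeV/cm^3}$ of halo density \cite{AB}. At $\hat\sigma=3$, a density of 3--6 ${\rm GeV/cm^3}$ then supplies the threshold mass in 5 Gyr for the crystal and 0.3 Gyr for the liquid.

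{\bf 6. Black hole ignition.} Suppose the collapse fails to ignite the WD and forms a growing black hole, whose mass we now call $M$. For adiabatic index $4/3$ the Bondi rate is $\dot M_B=4\pi\rho_wQ$, with $Q=c_sr_B^2/\sqrt2$ and $r_B=GM/c_s^2$. In this flow any heat released near the hole is swallowed.

A spherical inflow drags in magnetic field \cite{Shvartsman,BKR}. The consequences for holes in Sun-like stars were recently examined in \cite{Gottlieb,Cantiello}. In a WD we can bound the accumulated flux, including Ohmic diffusion. Let the core field be $B_0$, uniform over the central kilometer or so. Outside a few $r_B$ the inflow speed is $Q/r^2$, and the flux $\pi B_0\psi(r,t)$ through a circle of radius $r$ on the magnetic equator obeys
\begin{align}
{\cal L}\psi\equiv\partial_t\psi-\frac{Q}{r^2}\psi'-\eta\left(\psi''-\frac{2\psi}{r^2}\right)=0.
\end{align}
Here $\eta\lesssim10^{-2}~{\rm cm^2/s}$ is the magnetic diffusivity \cite{Potekhin}. Since ${\cal L}r^2<0$, an initially uniform field keeps $\psi\ge r^2$.

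Consider one doubling of the mass, from $M_1$ to $2M_1$. Then $Q\ge Q_1\equiv Q(M_1)$, and $r_0=(3\int Q\,dt)^{1/3}$ grows from zero to $r_1=(3M_1/4\pi\rho_w)^{1/3}$. Define
\begin{align}
\xi=(r^3+r_0^3)^{1/3},\qquad w=\frac{4\eta r_1^4}{Q_1(r+r_1)}.
\end{align}
Direct differentiation gives
\begin{align}
{\cal L}\xi^2=\frac{2\eta r_0^6}{r^2\xi^4},\qquad{\cal L}w\ge\frac{4\eta r_1^4}{r^2(r+r_1)^2}.
\end{align}
The first expression increases with $r_0$. Also $(1+x)^2/(1+x^3)^{4/3}<2$ for $x=r/r_1$, since its maximum, at $x^2+x=1$, is $1.974$. Hence ${\cal L}(\xi^2-w)\le0$, and the maximum principle gives $\psi\ge\xi^2-w$. At the end of the doubling, the flux delivered to the Bondi sphere is
\begin{align}
\Phi\ge\pi B_0r_1^2\left(1-4\eta r_1/Q_1\right).
\label{eq:flux}
\end{align}
The bracket exceeds $1/2$ for $M_1\ge1.5\times10^{22}$ g.

Bondi flow cannot hold a flux as large as $\Phi_A=\dot M_B\sqrt{\pi/\rho_w}$. At the sonic radius $r_B/4$, the mean field $\Phi_A/2\pi r^2$ would have pressure $64\rho_wc_s^2$, against a gas pressure of $12\rho_wc_s^2$. Nor can the hole absorb it. In units of $(\dot M_Bc)^{1/2}r_g$, with $r_g=GM/c^2$, this flux is about 1200, while horizon flux saturates near 50 \cite{TNM}. By Eq.~\eqref{eq:flux}, $\Phi$ reaches $\Phi_A$ within the doubling if
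\begin{align}
B_0\ge\frac{32\sqrt{\pi\rho_w}\,Q_1}{r_1^2}\simeq10~{\rm G}\left(\frac{M_1}{1.5\times10^{22}~{\rm g}}\right)^{4/3}.
\label{eq:B}
\end{align}
Uninterrupted Bondi growth is therefore inconsistent for $B_0\gtrsim10$ G. For $B_0\gtrsim1$ kG, it fails in every doubling from $1.5\times10^{22}$ g to $10^{24}$ g.

Simulations show that strongly magnetized spherical accretion becomes convective \cite{IN}. Cho et al.\ \cite{Cho23,Cho24} evolved ideal, nonradiative gas with adiabatic index $5/3$ and comparable magnetic and gas pressures around a nonspinning hole. They found
\begin{align}
\dot M\simeq(6r_g/r_B)^{1/2}\,\pi\rho_wc_sr_B^2,\qquad L\simeq0.02\,\dot Mc^2,
\label{eq:Cho}
\end{align}
where the first fit covers $r_B/r_g=10^2$--$10^7$ and the power $L$ is carried beyond $r_B$. A WD has $r_B/r_g\simeq1400$, and at $M=10^{24}$ g the product $c_sr_B$ exceeds $D$ and $\eta$ by more than $10^5$. {\it We assume that Eq.~\eqref{eq:Cho} applies in a WD for as long as Eq.~\eqref{eq:B} holds.} We have not derived this. The adiabatic index and the outer field differ from the simulated ones, and a study of spinning holes found convection to be an inefficient carrier of energy \cite{Ressler}.

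Under this assumption we can apply Section 3, treating the Bondi sphere as the source. Write $L=\epsilon\dot M_Bc^2$, so that Eq.~\eqref{eq:Cho} gives $\epsilon\simeq4.7\times10^{-4}$. Equation \eqref{eq:Dt} gives $D_+\simeq0.09\,c_s\sqrt{r_BR}$. Choose $R$ to saturate the first inequality in Eq.~\eqref{eq:crit}. Then
\begin{align}
R&\simeq(5.8\times10^4\epsilon)^{2/3}\,r_B\simeq9\,r_B,\nonumber\\
R^2/D_+&\simeq3.8\times10^{-8}\,(M/10^{24}~{\rm g})~{\rm s}.
\end{align}
At $M=10^{24}$ g, condition (iii) holds by a factor of 17, and (i) by many orders of magnitude. The mean inflow at $R$ is below $1\%$ of the mixing speed $D_+/R$ and can be dropped. A power five times smaller would still satisfy (iii), with $R\simeq3r_B$.

It remains to check (ii) in a crystal. The last doubling releases $9\times10^{42}$ erg in $6\times10^8$ s, so Eq.~\eqref{eq:pool} gives $a>10^6$ cm. Then $z\le4$ for $\Delta t$ up to $6\times10^{11}$ s, which reaches back to $M\simeq10^{21}$ g. At that stage the feedback could sustain a pool of radius $L/4\pi\rho_wD_sh_s\simeq500$ cm. Even if burning had raised the power a hundredfold, all older ash would fill only $10^{-4}$ of the present pool. So $Y_a\le0.05$.

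The hole thus ignites the WD by the time it has eaten $10^{-9}$ of it. Neither $m_X$ nor $\sigma_{nX}$ enters this conclusion. At $\rho_w=10^8~{\rm g/cm^3}$ (about $1.15\,M_\odot$), where $F\simeq3\times10^5~{\rm s^{-1}}$, $c_s\simeq5.4\times10^8$ cm/s and $\delta\simeq1.4\times10^{-18}$ g/erg, the same formulas give $M\simeq2\times10^{26}$ g and $B_0\gtrsim3\times10^5$ G.

{\bf 7. Conclusions.} Carbon depletion does not rule out DM ignition of SNIa. The fluid around a PeV DM core convects before it burns. Within mixing-length theory the ash then keeps its heat, and a self-sustaining flame follows whenever Eq.~\eqref{eq:Mmin} holds. This reverses the conclusion of \cite{SMP} in a region that direct detection still allows. The region is sufficient rather than necessary, covers only heavy WDs, and is smaller than those estimated without depletion or convection \cite{Bramante,AB}. We have not studied whether the flame later detonates.

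We have also shown that a weak magnetic field disrupts the Bondi growth on which the implosion scenario rests. Conditional on Eq.~\eqref{eq:Cho}, any growing black hole ignites a heavy carbon-oxygen WD with a kilogauss core field. That would carry ignition from the PeV scale up to the masses $m_X\sim10^{11}$ GeV where evaporation takes over \cite{AB,JNR}, and such stars would explode instead of becoming solar-mass black holes. A simulation of magnetized Bondi accretion with adiabatic index $4/3$ would test this remaining assumption.

\end{document}
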